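\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{assu}[theo]{Assumption}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spp}{supp}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\lc}{{\rm loc}}
\newcommand{\pd}{\partial}
\newcommand{\vps}{\varepsilon}
\newcommand{\vph}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Oseen vortices in two-phase and inhomogeneous flows]
{A necessary and sufficient condition for Oseen vortex asymptotics of two-phase and inhomogeneous incompressible flows}
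\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an Oseen vortex describes the large time behavior of a planar incompressible flow with transported density and viscosity. These coefficients are only assumed to be measurable and bounded above and below. The initial velocity is any finite-energy perturbation of a vortex of any nonzero circulation. A weak solution converges to an Oseen vortex in the scale-invariant energy norm if and only if, at large scales, the initial viscosity is strongly close to its mean and the initial density is weakly close to a fixed multiple of that mean. For two fluids with different viscosities, this says that one of them has volume fraction zero at infinity. For drops of finite area we also obtain a rate.
\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Introduction}
Let $\Omega_+$ be a measurable subset of $\BR^2$, let $\Omega_-$ be its complement, and set
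\begin{equation}\label{twophase}
\rho_0=\rho_+\mathbf 1_{\Omega_+}+\rho_-\mathbf 1_{\Omega_-},\quad
\mu_0=\mu_+\mathbf 1_{\Omega_+}+\mu_-\mathbf 1_{\Omega_-}\quad(\rho_\pm,\mu_\pm>0).
\end{equation}
Two immiscible fluids which initially fill $\Omega_\pm$, and which have no surface tension, move according to
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pd_t\rho+\dv(\rho u)=0,\quad \pd_t\mu+\dv(\mu u)=0,\quad \dv u&=0,\\
\pd_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu D(u))+\nabla p&=0,\\
(\rho,\mu,u)|_{t=0}&=(\rho_0,\mu_0,u_0),
\end{aligned}\right.
\end{equation}
in $\BR^2\times(0,\infty)$, where $D(u)=\nabla u+(\nabla u)^{\mathsf T}$. We shall allow general measurable $\rho_0$ and $\mu_0$, so that \eqref{NS} also contains the inhomogeneous Navier-Stokes equations with density-dependent viscosity.

For $s>0$, define
$$
G_s(x)=\frac1{4\pi s}e^{-|x|^2/(4s)},\quad
\Theta_s(x)=\frac{x^\perp}{2\pi|x|^2}\left(1-e^{-|x|^2/(4s)}\right),
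$$
so that $\curl\Theta_s=G_s$. If $\rho$ and $\mu$ are constants and $\nu=\mu/\rho$, then
$$
U(t)=\alpha\Theta_{\nu t}
$$
is a self-similar solution of infinite energy, the Oseen vortex with circulation $\alpha$. Our purpose is to find all pairs $(\rho_0,\mu_0)$ for which $U$ attracts the solutions of \eqref{NS} with circulation $\alpha$.

We recall what is known, beginning with one homogeneous fluid. Gallay and Wayne \cite{GW} proved that every solution with integrable vorticity converges to an Oseen vortex, after work of Giga and Kambe \cite{GK} on small data and of Carpio \cite{Car} on small circulation. Their proof rests on the maximum principle and on an entropy for the vorticity equation. For small $\alpha$, finite-energy perturbations were treated in exterior domains in \cite{IKL,GM} and around a moving disk in \cite{FH}.

With variable coefficients, vorticity is created inside the fluid and the tools of \cite{GW} are lost. Rodrigues \cite{Rod} asked whether Oseen vortices remain stable in density-dependent fluids. As a first step he proved that they do if the viscosity is constant, the density is close to a constant, and the perturbations are small, regular and localized. We know of no result in the literature on this question for large perturbations, large density variations or discontinuous viscosity. For finite energy, that is for $\alpha=0$, Lions \cite{Lio} constructed global weak solutions. The global regularity theorems for variable viscosity require either its variation or the data to be small (cf. \cite{Des,PZ,GG23,LZ}). We therefore work with weak solutions.

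One step of our proof uses an argument of Saito and Zhang \cite{SZ}. To eliminate the pressure from two-phase flows in unbounded domains, they prove the Helmholtz-Weyl decomposition $L_q=J_q\oplus\rho^{-1}\nabla\widehat H^1_q$. They treat the region near infinity by comparison with a constant coefficient problem, and by Hardy's inequality combined with a cut-off function of Sobolev's type. As the interface of a weak solution may be rough, we use the decomposition for $q=2$, where it is elementary. It says that a solenoidal field $v$ is determined by the solenoidal part of $\rho v$, whose equation contains no pressure. We localize this fact in frequency and, by the cut-off argument of \cite[Subsection 3.3]{SZ}, in space.

The first localization gives a bound uniform in time for all $(\rho_0,\mu_0)$. Here we also use Schonbek's Fourier splitting \cite{Sch} and the logarithmic energy estimate of Gallay and Maekawa \cite{GM}. The second gives compactness of the rescaled solutions, which leads, as in \cite{Car}, to a uniqueness problem with constant coefficients. The converse direction needs a different argument: we show that the shear of the vortex is incompatible with both variations and oscillations of the viscosity. Oscillations are excluded by means of the H-measures of Tartar \cite{Tar} and G\'erard \cite{Ger}.

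\medskip\noindent{\bf Notation.}
Function spaces are over $\BR^2$ unless stated otherwise. We write $\|\cdot\|_p$ for the norm of $L_p$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L_2$ pairing. The spaces $H^k$ are the Sobolev spaces based on $L_2$, and $\widehat H^1=\{\psi\in L_{2,\lc}:\nabla\psi\in L_2\}$. We denote by $J_2$ the space of divergence-free fields in $L_2$, and by $\PP$ the orthogonal projection onto $J_2$; its kernel is $\nabla\widehat H^1$. Furthermore, $B_R=\{|x|<R\}$, $x^\perp=(-x_2,x_1)$, $\curl u=\pd_1u_2-\pd_2u_1$, and $\dv(a\otimes b)=\sum_j\pd_j(a_jb)$. Positive constants $C,c$ may depend on $\nu$ and on the data, but not on time or on scaling parameters.

\subsection{Main results}
The data are subject to the following conditions only.

\begin{assu}\label{assu}
\begin{enumerate}[{\rm (a)}]
\item $\rho_0,\mu_0$ are measurable, and $\kappa^{-1}\le\rho_0,\mu_0\le\kappa$ for some $\kappa\ge1$.
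\item $u_0=\alpha\Theta_1+v_0$ with $\alpha\in\BR$ and $v_0\in J_2$.
\end{enumerate}
\end{assu}

A {\it weak solution} is a triple $(\rho,\mu,u)$ with $\rho,\mu$ bounded and
$$
u-\alpha\Theta_1\in L_\infty(0,T;J_2)\cap L_2(0,T;H^1)\quad\text{for all }T>0,
$$
which satisfies \eqref{NS}, initial conditions included, against test functions in $C_0^\infty(\BR^2\times[0,\infty))$. The test fields for the momentum equation are divergence-free. We always take the weakly continuous representative of $u$ given by Lemma \ref{lem:energy}. In Lions' setting, where $\mu_0$ is a continuous function of $\rho_0$, weak solutions exist for all such data; see Appendix B.

For $\nu>0$ and $U=\alpha\Theta_{\nu t}$, we measure the distance to the vortex by the scale-invariant quantity
$$
\CE_\nu(T)=\|u(T)-U(T)\|^2+\int_T^{2T}\|\nabla(u-U)\|^2\,dt .
$$
Let $m_\lambda$ be the mean value of $\mu_0$ over $B_\lambda$. The condition on the coefficients is that, as $\lambda\to\infty$,
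\begin{equation}\label{cond}
\left\{\begin{aligned}
\mu_0(\lambda\,\cdot)-m_\lambda&\to0&&\text{strongly in }L_{1,\lc},\\
\nu\rho_0(\lambda\,\cdot)-m_\lambda&\to0&&\text{weakly-$*$ in }L_\infty .
\end{aligned}\right.
\end{equation}

\begin{theo}\label{main}
Let Assumption $\ref{assu}$ hold, let $\nu>0$, and let $(\rho,\mu,u)$ be any weak solution.
\begin{enumerate}[$(1)$]
\item {\bf Boundedness}. $\sup_{T\ge1}\CE_\nu(T)<\infty$.
\item {\bf Sufficiency}. If \eqref{cond} holds, or if $\alpha=0$, then $\CE_\nu(T)\to0$ as $T\to\infty$.
\item {\bf Necessity}. If $\alpha\ne0$ and $\CE_\nu(T)\to0$, then \eqref{cond} holds. When the family $\{\mu_0(\lambda\,\cdot)\}_{\lambda\ge1}$ is relatively compact in $L_{1,\lc}$, the hypothesis $\CE_\nu(T)\to0$ can be weakened to $\|u(T)-U(T)\|\to0$.
\end{enumerate}
\end{theo}

Thus the density may oscillate at infinity, while the viscosity may not. For example, if $\mu_0$ is constant and $\rho_0$ is periodic with mean $\bar\rho$, every weak solution converges to the vortex with $\nu=\mu_0/\bar\rho$. For two fluids, the theorem takes the following form.

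\begin{coro}\label{cor}
In Theorem $\ref{main}$, let $\alpha\neq0$ and let $\rho_0,\mu_0$ be given by \eqref{twophase}.
\begin{enumerate}[$(1)$]
\item Let $\mu_+\ne\mu_-$. Then $\CE_\nu(T)\to0$ if and only if, for one choice of the signs, $|\Omega_\mp\cap B_R|=o(R^2)$ as $R\to\infty$ and $\nu=\mu_\pm/\rho_\pm$.
\item Let $\mu_+=\mu_-$ and $\rho_+\ne\rho_-$. Then $\CE_\nu(T)\to0$ if and only if $\mathbf 1_{\Omega_+}(\lambda\,\cdot)$ converges weakly-$*$ to a constant $\theta$ and $\nu=\mu_+/(\theta\rho_++(1-\theta)\rho_-)$.
\end{enumerate}
\end{coro}

For localized inhomogeneities we obtain the $L_q$-$L_2$ rate of the heat equation, again without any smallness.

\begin{theo}\label{rate}
Let Assumption $\ref{assu}$ hold. Suppose that $\rho_0-\bar\rho$ and $\mu_0-\bar\mu$ belong to $L_2$ for some constants $\bar\rho,\bar\mu$, and that $v_0\in L_q$ for some $q\in(1,2)$. Set $\nu=\bar\mu/\bar\rho$ and $\gamma=1/q-1/2$. Then every weak solution satisfies $\CE_\nu(T)^{1/2}=O(T^{-\gamma})$ as $T\to\infty$.
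\end{theo}

\begin{rema}
\begin{enumerate}[(1)]
\item Compact and non-compact interfaces behave differently. If $|\Omega_+|<\infty$, Theorem \ref{rate} applies for all $\rho_\pm,\mu_\pm$. If the interface is a Lipschitz graph, $\alpha\ne0$ and $(\rho_+,\mu_+)\neq(\rho_-,\mu_-)$, then by Theorem \ref{main} (3) no weak solution converges in $L_2$ to an Oseen vortex. This is so even when $\mu_+/\rho_+=\mu_-/\rho_-$.
\item Vacuum and surface tension are not covered. When \eqref{cond} fails, we do not identify the asymptotic profile.
\end{enumerate}
\end{rema}

Section \ref{sec:pre} collects the tools that come from the Helmholtz-Weyl decomposition. Section \ref{sec:const} proves two uniqueness theorems for constant coefficients. Section \ref{sec:meas} derives uniform bounds for measurable coefficients, and Section \ref{sec:rigid} determines which coefficients an Oseen vortex can carry. The main results are assembled in Section \ref{sec:proof}.

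\section{Preliminaries}\label{sec:pre}
To avoid the singularity of $U$ at $t=0$, we use
$$
V(t)=\alpha\Theta_{1+\nu t},\quad A=\pd_tV+V\cdot\nabla V .
$$
Since $\pd_tV=\nu\Delta V$ and $V\cdot\nabla V$ is a gradient, $\PP A=\nu\Delta V$. By scaling,
\begin{equation}\label{V1}
\begin{aligned}
\|V(t)\|_p&\le C(1+t)^{1/p-1/2}&&(2<p\le\infty),\\
\|\nabla V(t)\|_p&\le C(1+t)^{1/p-1}&&(1<p\le\infty),\\
\|A(t)\|_p&\le C(1+t)^{1/p-3/2}&&(1\le p\le\infty).
\end{aligned}
\end{equation}
Plancherel's theorem gives, for $0\le s<t$,
\begin{equation}\label{V2}
\|V(t)-V(s)\|^2\le C\log\frac{1+t}{1+s},\quad
\|(V-U)(t)\|+t^{1/2}\|\nabla(V-U)(t)\|\le \frac Ct .
\end{equation}
In particular, $U$ may be replaced by $V$ in all statements about $\CE_\nu$.

The next lemma is due to DiPerna and Lions \cite[Section II]{DL}.

\begin{lemm}\label{lem:DL}
Let $\dv u=0$, $u\in L_1(0,T;L_2+L_\infty)$ and $\nabla u\in L_1(0,T;L_2)$. For $\theta_0\in L_\infty$, the problem $\pd_t\theta+\dv(\theta u)=0$, $\theta(0)=\theta_0$ has exactly one bounded distributional solution. It belongs to $C([0,T];L_{p,\lc})$ for $p<\infty$, and $\|\theta(t)\|=\|\theta_0\|$ if $\theta_0\in L_2$. For continuous $\beta$, the solution with data $\beta(\theta_0)$ is $\beta(\theta)$.
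\end{lemm}

We call such a $\theta$ {\it transported by} $u$. In particular, weak solutions satisfy $\kappa^{-1}\le\rho,\mu\le\kappa$, and hence
\begin{equation}\label{korn}
(\mu D(w),\nabla w)=\tfrac12(\mu D(w),D(w))\ge\kappa^{-1}\|\nabla w\|^2\quad(w\in J_2\cap H^1).
\end{equation}
We now state the decomposition and its two localizations.

\begin{lemm}\label{lem:HW}
Let $\rho$ be measurable with $\kappa^{-1}\le\rho\le\kappa$.
\begin{enumerate}[$(1)$]
\item $L_2=J_2\oplus\rho^{-1}\nabla\widehat H^1$. Equivalently, $w\mapsto\PP(\rho w)$ is an isomorphism of $J_2$. Moreover, $\|w\|\le\kappa\|\PP(\rho w)\|$.
\item For $w\in J_2\cap H^1$ and $\ell>0$,
\begin{equation}\label{split}
\|w\|\le\kappa\|e^{\ell^2\Delta}\PP(\rho w)\|+\kappa^2\ell\|\nabla w\|.
\end{equation}
\item For $\vps,R>0$ there is $\zeta\in C_0^\infty$ such that $0\le\zeta\le1$, $\zeta=1$ on $B_R$, and $\|(1-\PP)(\zeta w)\|\le\vps\|w\|$ for all $w\in J_2$.
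\end{enumerate}
\end{lemm}

\begin{proof}
(1). We have $f-w\in\rho^{-1}\nabla\widehat H^1$ if and only if $\PP(\rho w)=\PP(\rho f)$. Since $(\PP(\rho w),w)\ge\kappa^{-1}\|w\|^2$ on $J_2$, the Lax-Milgram theorem applies.

(2). Write $(\rho w,w)=(e^{\ell^2\Delta}\PP(\rho w),w)+(\rho w,w-e^{\ell^2\Delta}w)$, and use $\|w-e^{\ell^2\Delta}w\|\le\ell\|\nabla w\|$.

(3). Let $d(x)=(1+|x|)\log(2+|x|)$. By Hardy's inequality \cite[Lemma 3.5]{SZ} (cf. \cite[Section II.6]{Gal}), each $\psi\in\widehat H^1$ satisfies $\|\psi/d\|\le C_*\|\nabla\psi\|$ after subtraction of a constant. Write $w=\nabla^\perp\psi$ with such a $\psi$. Since $\int_2^\infty(r\log r)^{-1}dr=\infty$, we can choose $\zeta$ with $|\nabla\zeta|\le\vps/(C_*d)$. Then $\zeta w=\nabla^\perp(\zeta\psi)-\psi\nabla^\perp\zeta$. The first term is in $J_2$, and the second has norm at most $\vps\|w\|$.
\end{proof}

This yields a whole-plane form of the compactness argument in \cite[Chapter 2]{Lio}. The densities are allowed to oscillate.

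\begin{lemm}\label{lem:comp}
Let $I$ be a compact interval, let $\kappa^{-1}\le\rho_n\le\kappa$, and let $w_n$ be bounded in $L_\infty(I;J_2)\cap L_2(I;H^1)$. Suppose that $\pd_t\rho_n$ and $\pd_t\PP(\rho_nw_n)$ are bounded in $L_2(I;H^{-1}(B_R))$ for each $R$. Then $\{w_n\}$ is relatively compact in $L_2(I;L_{2,\lc})$.
\end{lemm}

\begin{proof}
Pass to a subsequence with weak limits $\rho$ and $w$. By the Arzel\`a-Ascoli theorem, $\rho_n$ and $\PP(\rho_nw_n)$ are relatively compact in $C(I;H^{-1}(B_R))$ for each $R$. Hence $\rho_nw_n\to\rho w$ weakly in $L_2(I;L_2)$, and for $\zeta$ as in Lemma \ref{lem:HW} (3),
$$
\int_I(\PP(\rho_nw_n),\zeta w_n)\,dt\to\int_I(\PP(\rho w),\zeta w)\,dt .
$$
Removing $\PP$ changes each side by at most $C\vps$. Expanding the square, we find
$$
\limsup_{n\to\infty}\int_I\int_{\BR^2}\zeta\rho_n|w_n-w|^2\,dx\,dt\le C\vps .
$$
Since $\zeta\rho_n\ge\kappa^{-1}$ on $B_R$, and $\vps,R$ are arbitrary, the lemma follows.
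\end{proof}

The last lemma of this section is proved in Appendix A.

\begin{lemm}\label{lem:energy}
Let $(\rho,\mu,u)$ be a weak solution. After a modification on a null set of times, $u-\alpha\Theta_1$ is weakly continuous in $J_2$ and $u(0)=u_0$. Let $W$ be smooth and divergence-free with $W-\alpha\Theta_1\in C^1([0,\infty);H^2)$, and set $w=u-W$. Then
\begin{equation}\label{mom}
\pd_t\PP(\rho w)=\PP\left\{\dv(\mu D(u)-\rho u\otimes w)-\rho(\pd_tW+u\cdot\nabla W)\right\},
\end{equation}
and $E(t)=\frac12\|\sqrt{\rho(t)}\,w(t)\|^2$ satisfies, for all $0\le s\le t$,
\begin{equation}\label{energy}
E(t)+\int_s^t\left\{(\mu D(u),\nabla w)+(\rho(\pd_tW+u\cdot\nabla W),w)\right\}d\tau\le E(s).
\end{equation}
\end{lemm}

\section{Problems with constant coefficients}\label{sec:const}
This section proves uniqueness for the two problems that will appear as scaling limits.

\begin{theo}\label{thm:liou1}
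Let $v\in L_\infty(0,\infty;J_2)$ satisfy $\sup_{T>0}\int_T^{2T}\|\nabla v\|^2dt<\infty$ and $\|e^\Delta v(t)\|\le Ct^{1/2}$ for a.e. $t\in(0,1)$. If $u=U+v$ solves $\pd_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0$ weakly for $t>0$, then $v=0$.
\end{theo}

\begin{theo}\label{thm:liou2}
Let $0<\gamma<1/2$. Suppose that, for $0<t\le1$, the field $z(t)\in J_2$ satisfies $\|z(t)\|^2+\int_{t/2}^t\|\nabla z\|^2ds\le Ct^{-2\gamma}$ and
\begin{equation}\label{lin}
z(t)=-\int_0^te^{\nu(t-s)\Delta}\PP\dv(U\otimes z+z\otimes U)\,ds .
\end{equation}
Then $z=0$.
\end{theo}

We reduce them to the following two known results, in which velocities are obtained from vorticities by the Biot-Savart law.

\begin{enumerate}[(I)]
\item (\cite[Proposition 1.3]{GW}; see also \cite{GGL}.) Let $\omega\in C((0,T);L_1\cap L_\infty)$ solve $\pd_t\omega+u\cdot\nabla\omega=\nu\Delta\omega$. If $\omega$ is bounded in $L_1$ and $\omega(t)\rightharpoonup\alpha\delta_0$ as $t\to0$, then $\omega=\alpha G_{\nu t}$.
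\item (\cite[Section 4]{GW}, \cite[Proposition 4.6]{GaGa}, written in the original variables.) Set $[\eta]_t=t^{1/2}\|(1+|x|^2/t)\eta(t)\|$, and let $0<\gamma'<1/2$. The solutions with mean zero of
\begin{equation}\label{linvort}
\pd_t\eta+U\cdot\nabla\eta+\alpha z\cdot\nabla G_{\nu t}=\nu\Delta\eta,\quad\eta=\curl z,
\end{equation}
satisfy $[\eta]_t\le C(s/t)^{\gamma'}[\eta]_s$ for $0<s\le t$, with $C=C(\alpha,\nu,\gamma')$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:liou1}}
By the classical two-dimensional uniqueness and regularity theory, $v\in C((0,\infty);H^k)$ for all $k$, and the $L_2$ norm of $\omega=\curl u$ is nonincreasing. The hypotheses and Ladyzhenskaya's inequality therefore give
$$
\|\omega(t)\|\le Ct^{-1/2},\quad\|u(t)\|_4\le Ct^{-1/4},\quad\|(u\omega)(t)\|_{4/3}\le Ct^{-3/4}.
$$
Moreover, $v(t)\rightharpoonup0$ in $L_2$ as $t\to0$, so that $\omega(t)\to\alpha\delta_0$ as a tempered distribution. Letting the initial time tend to zero in Duhamel's formula, we obtain
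$$
\omega(t)=\alpha G_{\nu t}-\int_0^te^{\nu(t-s)\Delta}\dv(u\omega)\,ds .
$$
This first gives $\|\omega(t)\|_{4/3}\le Ct^{-1/4}$. Hence $\|(u\omega)(s)\|_1\le Cs^{-1/2}$, and the same formula shows that $\omega$ is bounded and continuous in $L_1$ for $t>0$. As $u(t)\in L_4$, it is the Biot-Savart field of $\omega(t)$. Thus (I) gives $u=U$. \qed

\subsection{Proof of Theorem \ref{thm:liou2}}
For $t>0$, the function $\eta=\curl z$ is a smooth solution of \eqref{linvort}, and $\frac d{dt}\|\eta\|\le Ct^{-3/2}\|z\|$. Together with the hypothesis, this proves the case $k=0$ of
\begin{equation}\label{moments}
\||x|^k\eta(t)\|\le Ct^{(k-1)/2-\gamma}\quad(k=0,1,2).
\end{equation}
Let $f=U\eta+\alpha G_{\nu t}z$, and fix $p$ with $1/2+\gamma<1/p<1$. Then $\|f(s)\|_p\le Cs^{1/p-3/2-\gamma}$ is integrable at $s=0$, and \eqref{lin} gives $\eta(t)=-\int_0^te^{\nu(t-s)\Delta}\dv f\,ds$.

Suppose that \eqref{moments} holds for $k-1$. Since $|U|\le C/|x|$, we have $\||x|^kf(s)\|\le Cs^{k/2-1-\gamma}$. From $|x|^k\le C(|x-y|^k+|y|^k)$ and Young's inequality,
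$$
\||x|^k\eta(t)\|\le C\int_0^t\left\{(t-s)^{k/2-1/p}\|f(s)\|_p+(t-s)^{-1/2}\||x|^kf(s)\|\right\}ds,
$$
which proves \eqref{moments} for $k$. Thus $[\eta]_s\le Cs^{-\gamma}$. In particular $\eta(s)\in L_1$, and its mean is zero because $z(s)\in L_2$. We apply (II) with $\gamma'>\gamma$ and let $s\to0$ to obtain $\eta=0$, hence $z=0$. \qed

\section{Problems with measurable coefficients}\label{sec:meas}
In this section $(\rho,\mu,u)$ is a weak solution under Assumption \ref{assu}, and
$$
v=u-V,\quad\Pi=\PP(\rho v).
$$
No condition is imposed on $\rho_0,\mu_0$ at infinity. We prove

\begin{theo}\label{thm:bound}
There is $C>0$ such that, for all $t,\ell>0$,
\begin{gather}
\|v(t)\|^2+\int_t^{2t}\|\nabla v\|^2ds+t^{-1/2}\int_0^t\|\nabla u\|\,ds\le C,\label{bound}\\
\|e^{\ell^2\Delta}\Pi(t)\|\le\|e^{\ell^2\Delta}\Pi(0)\|+C\left(t^{1/2}\ell^{-1}+t\ell^{-2}\right).\label{low}
\end{gather}
\end{theo}

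\subsection{Proof of Theorem \ref{thm:bound}}
Set $X(t)=1+\|v(t)\|^2$ and $N(t)=\sup_{[0,t]}X$.

{\bf Step 1}: a logarithmic estimate. Fix $t$. Following \cite{GM}, we use the time-independent field $W=V(t)$ in \eqref{energy}. By \eqref{V1} and \eqref{korn}, the integrand there is at least
$$
\kappa^{-1}\|\nabla w\|^2-\frac{C\|\nabla w\|}{(1+t)^{1/2}}-\frac{C(\|w\|+\|w\|^2)}{1+t}
\ge\frac{\|\nabla w\|^2}{2\kappa}-\frac{C(1+\|w\|^2)}{1+t}.
$$
The interval $[s,t]$ has length at most $t$, so Gronwall's inequality gives
$$
\|v(t)\|^2+\int_s^t\|\nabla u\|^2d\tau\le C\left(1+\|u(s)-V(t)\|^2\right).
$$
By \eqref{V1} and \eqref{V2}, there is thus $C_0\ge1$ such that
\begin{equation}\label{log}
X(t)+\int_s^t\left(\|\nabla u\|^2+\|\nabla v\|^2\right)d\tau\le C_0\left(X(s)+\log\frac{1+t}{1+s}\right)\quad(0\le s\le t).
\end{equation}
Summing over the intervals $[2^{-j-1}t,2^{-j}t]$ with the Cauchy-Schwarz inequality, we get
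\begin{equation}\label{L1}
\int_0^t\|\nabla u\|\,ds\le C(N(t)t)^{1/2}.
\end{equation}

{\bf Step 2}: low frequencies. Let $f\in J_2$ with $\|f\|=1$, and let $\vph=e^{\ell^2\Delta}f$. Then $\|\vph\|_\infty+\|\nabla\vph\|\le C\ell^{-1}$ and $\|\nabla\vph\|_\infty\le C\ell^{-2}$. By \eqref{mom} with $W=V$,
$$
\left|\frac d{dt}(\Pi,\vph)\right|\le\frac C\ell\left\{\|\nabla u\|+(\|V\|_\infty+\|\nabla V\|)\|v\|+\|A\|_1\right\}+\frac C{\ell^2}\|v\|^2 .
$$
We integrate and use \eqref{V1} and \eqref{L1}:
\begin{equation}\label{lowN}
\|e^{\ell^2\Delta}\Pi(t)\|\le\|e^{\ell^2\Delta}\Pi(0)\|+C(y+y^2),\quad y=(N(t)t)^{1/2}\ell^{-1}.
\end{equation}

{\bf Step 3}: $X$ is bounded. Suppose not. Then there are times $T$ for which $N=N(T)$ is arbitrarily large and $X(T)\ge N/2$. Let $L=N/(4C_0)$, and assume $L>X(0)$. By \eqref{log} on $[0,T]$, we have $\log(1+T)\ge2L-X(0)>L$. So $1+S=e^{-L}(1+T)$ defines a time $S>0$. By \eqref{log} on $[t,T]$,
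$$
X(t)\ge 2L-L=L\quad(S\le t\le T).
$$
Apply \eqref{split} and \eqref{lowN} with $\ell=N^{3/8}(1+t)^{1/2}$, for which $y\le N^{1/8}$. For a.e. $t\in[S,T]$,
$$
(L-1)^{1/2}\le\|v(t)\|\le CN^{1/4}+CN^{3/8}(1+t)^{1/2}\|\nabla v(t)\|.
$$
If $N$ is large, this forces $\|\nabla v(t)\|^2\ge cN^{1/4}(1+t)^{-1}$. Now \eqref{log} on $[S,T]$ gives $cN^{1/4}L\le C_0(N+L)$, which is false for large $N$.

Hence $X$ is bounded, and the theorem follows from \eqref{log}, \eqref{L1} and \eqref{lowN}. \qed

\subsection{Rescaled solutions}\label{subsec:scale}
For a sequence $\lambda_n\to\infty$, we set
$$
(\rho_n,\mu_n)(x,t)=(\rho,\mu)(\lambda_nx,\lambda_n^2t),\quad
(u_n,v_n,V_n)(x,t)=\lambda_n(u,v,V)(\lambda_nx,\lambda_n^2t).
$$
We also write $\Pi_n=\PP(\rho_nv_n)$ and $A_n=\pd_tV_n+V_n\cdot\nabla V_n$. The triples $(\rho_n,\mu_n,u_n)$ are weak solutions with the same $\alpha$ and $\kappa$, and $V_n=\alpha\Theta_{\lambda_n^{-2}+\nu t}$. Both $U$ and the estimate \eqref{bound} are invariant under this scaling.

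\begin{lemm}\label{lem:limit}
Along a subsequence, the following assertions hold.
\begin{enumerate}[$(1)$]
\item For each compact $I\subset(0,\infty)$, $v_n$ converges to a field $v_\infty$ weakly in $L_2(I;H^1)$ and strongly in $L_2(I;L_{2,\lc})$. The fields $v_\infty$ and $u_\infty=U+v_\infty$ satisfy \eqref{bound} for a.e. $t$.
\item Let $\theta_n$ be uniformly bounded and transported by $u_n$. Then, along a further subsequence, $\theta_n(t)\to\theta_\infty(t)$ weakly-$*$ for every $t\ge0$, and $\theta_\infty$ is transported by $u_\infty$ with data $\theta_\infty(0)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{bound}, $u_n$ and $v_n$ are bounded in $L_4(I;L_4)$. So the right side of \eqref{mom}, with $W=V_n$, is bounded in $L_2(I;H^{-1})$, and Lemma \ref{lem:comp} gives (1). Next, $\|u_n(t)\|_{L_1(B_R)}\le C_R(1+t^{-1/2})$. Hence $t\mapsto(\theta_n(t),\phi)$ is equicontinuous up to $t=0$ for each $\phi\in C_0^\infty$. The same bound and (1) allow us to pass to the limit in the transport equation, which proves (2).
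\end{proof}

By \eqref{bound}, Lemma \ref{lem:DL} applies to $u_\infty$ on every interval $(0,T)$.

\section{Coefficients carried by an Oseen vortex}\label{sec:rigid}
Throughout this section, $\alpha\ne0$. The first theorem excludes variations of the coefficients, and the second excludes oscillations of the viscosity.

\begin{theo}\label{thm:rigid1}
Let $\rho,\mu$ be bounded functions transported by $U$ on $[0,\infty)$, and suppose that
\begin{equation}\label{curl}
\curl\left(\rho(\pd_tU+U\cdot\nabla U)\right)=\curl\dv(\mu D(U))\quad\text{in }\BR^2\times(0,\infty).
\end{equation}
Then $\mu=\nu\rho=m$ for some constant $m$.
\end{theo}

\begin{theo}\label{thm:rigid2}
Let $(\rho_n,\mu_n,u_n)$ be weak solutions with the same $\alpha$ and $\kappa$. Suppose that $u_n-U\to0$ in $L_\infty(I;L_2)\cap L_2(I;H^1)$ for each compact $I\subset(0,\infty)$, and that $\mu_n(t)\to m$ weakly-$*$ for each $t>0$, where $m$ is a constant. Then $\mu_n\to m$ in $L_{2,\lc}(\BR^2\times(0,\infty))$.
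\end{theo}

We use polar coordinates $(r,\vartheta)$, in which
$$
U=r\Lambda e_\vartheta,\quad\Lambda=\frac{\alpha}{2\pi r^2}\left(1-e^{-r^2/(4\nu t)}\right),\quad
D(U)=r\Lambda_r(e_r\otimes e_\vartheta+e_\vartheta\otimes e_r).
$$
The shear rate $r\Lambda_r$ does not vanish for $r,t>0$, since $(1-e^{-s})/s$ has negative derivative for $s>0$.

\subsection{Proof of Theorem \ref{thm:rigid1}}
Since $\pd_tU+U\cdot\nabla U=r\Lambda_te_\vartheta-r\Lambda^2e_r$, equation \eqref{curl} multiplied by $r$ becomes
$$
\pd_r(r^2\Lambda_t\rho)+r\Lambda^2\pd_\vartheta\rho=\pd_r\left(r^{-1}\pd_r(r^3\Lambda_r\mu)\right)-\Lambda_r\pd_\vartheta^2\mu .
$$
Let $a_k(r)$ and $b_k(r)$, $k\in\mathbf Z$, be the Fourier coefficients in $\vartheta$ of $\rho(0)$ and $\mu(0)$. The flow of $U$ rotates the circle of radius $r$ by the angle $\Phi=\int_0^t\Lambda\,ds$. The coefficients at time $t$ are therefore $a_ke^{-ik\Phi}$ and $b_ke^{-ik\Phi}$. With $\delta_k=\pd_r-ik\Phi_r$, we obtain
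\begin{equation}\label{mode}
\delta_k(r^2\Lambda_ta_k)+ikr\Lambda^2a_k=\delta_k\left(r^{-1}\delta_k(r^3\Lambda_rb_k)\right)+k^2\Lambda_rb_k
\end{equation}
as distributions in $r>0$. By continuity, this holds for every $t>0$.

Let $\Lambda_0=\alpha/(2\pi r^2)$. As $t\to0$, the functions $\Lambda-\Lambda_0$, $\Lambda_t$ and $\Phi-t\Lambda_0$ vanish to infinite order, locally uniformly in $r>0$ together with all their $r$-derivatives. Replace $(\Lambda,\Lambda_t,\Phi)$ in \eqref{mode} by $(\Lambda_0,0,t\Lambda_0)$. The difference of the two sides, applied to a test function, is then a quadratic polynomial in $t$ which vanishes to infinite order at $0$. So all its coefficients vanish.

Let $k\ne0$. The coefficient of $t^2$ gives $k^2r^2(\Lambda_0')^3b_k=0$, so $b_k=0$. The constant coefficient then gives $a_k=0$.

Let $k=0$. Since $r^3\Lambda_0'$ is a nonzero constant, $(r^{-1}b_0')'=0$. Thus $b_0=m+m'r^2$, and $m'=0$ because $b_0$ is bounded. The constants $(m/\nu,m)$ also solve \eqref{mode} with $k=0$. By subtraction, $r^2\Lambda_t(a_0-m/\nu)$ is independent of $r$. The factor $r^2\Lambda_t$ does not vanish and tends to zero as $r\to\infty$, so $a_0=m/\nu$. \qed

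\subsection{Proof of Theorem \ref{thm:rigid2}}
Let $Q=(\BR^2\setminus\{0\})\times(0,\infty)$, $f_n=\mu_n-m$ and $w_n=u_n-U$. As $f_n$ is bounded, it suffices to show that every subsequence has a further subsequence tending to zero in $L_{2,\lc}(Q)$.

Since $f_n\rightharpoonup0$, a subsequence has an H-measure \cite{Tar,Ger}. This is a nonnegative Radon measure $\Fm$ in the variables $(x,t;\xi,\tau)\in Q\times S^2$ such that
\begin{equation}\label{H}
\lim_{n\to\infty}\iint\phi_2f_n\;b(D)(\phi_1f_n)\,dx\,dt=\int\phi_1\phi_2\,b\,d\Fm
\end{equation}
for real $\phi_1,\phi_2\in C_0^\infty(Q)$ and $b\in C(S^2)$. Here $b(D)$ is the Fourier multiplier whose symbol is the extension of $b$ homogeneous of degree zero. We use the localization principle from the same papers: if $P$ is a differential operator of order $k$ with smooth coefficients and $\{Pf_n\}$ is relatively compact in $H^{-k}_\lc(Q)$, then the principal symbol of $P$ vanishes on $\spp\Fm$.

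{\bf Step 1}: the support of $\Fm$. By \eqref{NS},
\begin{align*}
(\pd_t+U\cdot\nabla)f_n&=-\dv(f_nw_n),\\
\curl\dv(\mu_nD(U))&=\curl\left\{\pd_t(\rho_nw_n)+\dv(\rho_nu_n\otimes w_n-\mu_nD(w_n))\right\}\\
&\quad+\curl\left\{\rho_n(\pd_tU+u_n\cdot\nabla U)\right\}.
\end{align*}
The first right side tends to zero in $H^{-1}_\lc(Q)$. In the second, the first term tends to zero in $H^{-2}_\lc(Q)$, because $w_n\to0$ also in $L_4(I;L_4)$, and the last term is bounded in $H^{-1}_\lc(Q)$. Write $\xi_r=\xi\cdot e_r$ and $\xi_\vartheta=\xi\cdot e_\vartheta$. Since $\xi^\perp\cdot D(U)\xi=r\Lambda_r(\xi_r^2-\xi_\vartheta^2)$, we conclude that
\begin{equation}\label{supp}
\tau+U\cdot\xi=0\quad\text{and}\quad\xi_r^2=\xi_\vartheta^2\quad\text{on }\spp\Fm .
\end{equation}

By the first relation, the part of $\spp\Fm$ over $\spp\phi_1$ stays away from the poles $\xi=0$. Choose $\chi\in C(S^2)$ equal to one on this part and to zero near the poles. Then $(1-\chi)(D)(\phi_1f_n)\to0$ in $L_2(\BR^3)$ by \eqref{H}. Writing $b=b\chi+b(1-\chi)$, we see that \eqref{H} remains true for purely spatial symbols $b(\xi)$ which are homogeneous of degree zero and smooth for $\xi\ne0$.

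{\bf Step 2}: transport of $\Fm$. Let $b(\xi)$ be such a symbol, real and even, and let $B=b(D)$. We claim that, for real $\phi\in C_0^\infty(Q)$,
\begin{equation}\label{transp}
\int\CH(\phi b)\,d\Fm=0,\quad\text{where}\quad\CH=\pd_t+U\cdot\nabla_x-\sum_{j,k}\xi_j(\pd_kU_j)\pd_{\xi_k}.
\end{equation}
Calder\'on's commutator theorem \cite{Cal} states that
\begin{equation}\label{cald}
\|[w\cdot\nabla,B]F\|_{4/3}\le C\|\nabla w\|\,\|F\|_4
\end{equation}
for $F\in C_0^\infty$; the commutator is extended to $L_4$ by continuity. Take $\tilde\phi\in C_0^\infty(Q)$ equal to one near $\spp\phi$, and set $F_n=\phi f_n$, $\tilde F_n=\tilde\phi f_n$ and $M_n=\pd_t+u_n\cdot\nabla$. Since $M_nf_n=0$, integrating $M_n(\tilde F_nBF_n)$ gives
\begin{equation}\label{ident}
\iint\left\{(f_nM_n\tilde\phi)BF_n+\tilde F_nB(f_nM_n\phi)+\tilde F_n[u_n\cdot\nabla,B]F_n\right\}dx\,dt=0 .
\end{equation}
To justify this for fixed $n$, mollify $F_n$ and $\tilde F_n$ in $x$. By the commutator lemma \cite[Lemma II.1]{DL}, $M_n$ commutes with the mollification up to errors tending to zero in $L_1(0,\infty;L_{4/3})$. The last term passes to the limit by \eqref{cald}.

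Now let $n\to\infty$. By \eqref{H}, the first term of \eqref{ident} tends to zero, and the second tends to $\int(\pd_t\phi+U\cdot\nabla\phi)b\,d\Fm$. In the third, the contribution of $w_n$ tends to zero by \eqref{cald}. For the smooth field $U$, the symbolic calculus shows that
$$
[U\cdot\nabla,B]+\sum_{j,k}(\pd_kU_j)(\xi_j\pd_{\xi_k}b)(D)
$$
is a compact operator from the $L_2$ functions supported in a fixed ball into $L_{2,\lc}$, with bounds locally uniform in $t>0$. As $F_n(t)\rightharpoonup0$ for every $t$, its contribution tends to zero by dominated convergence. One more use of \eqref{H} proves \eqref{transp}.

{\bf Step 3}: conclusion. The shear turns the frequencies away from the directions allowed by \eqref{supp}. Indeed, $\CH-\pd_t$ is the Hamiltonian vector field of $U\cdot\xi=\Lambda(r,t)\,r\xi_\vartheta$, and $(\xi_r,r\xi_\vartheta)$ are the momenta conjugate to $(r,\vartheta)$. Hence
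$$
\CH r=0,\quad\CH\xi_\vartheta=0,\quad\CH\xi_r=-r\Lambda_r\xi_\vartheta .
$$
The function $a=\phi\,\xi_r\xi_\vartheta(\xi_r^2-\xi_\vartheta^2)|\xi|^{-4}$ is a finite sum of products admitted in \eqref{transp}. On $\spp\Fm$, by \eqref{supp},
$$
\CH a=-2r\Lambda_r\,\phi\,\xi_r^2\xi_\vartheta^2|\xi|^{-4}=-\tfrac12r\Lambda_r\phi .
$$
Thus $\int r\Lambda_r\phi\,d\Fm=0$ for every $\phi$. Since $r\Lambda_r\ne0$ on $Q$ and $\Fm\ge0$, we have $\Fm=0$. Taking $b=1$ in \eqref{H} completes the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{rate}}\label{sec:proof}
We keep the notation of Section \ref{sec:meas}. Theorem \ref{main} (1) follows from \eqref{bound} and \eqref{V2}.

\subsection{Proof of Theorem \ref{main} (2)}
By \eqref{energy} with $W=V$, and by \eqref{korn},
\begin{equation}\label{en2}
\frac1{2\kappa}\|v(t)\|^2+\frac1\kappa\int_s^t\|\nabla v\|^2d\tau\le\frac\kappa2\|v(s)\|^2+\int_s^t|\CQ|\,d\tau,
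\end{equation}
where, for any constant $m$,
\begin{equation}\label{Q}
\CQ=((\mu-m)D(V),\nabla v)+(\rho A-m\Delta V,v)+(\rho v\cdot\nabla V,v).
\end{equation}

{\bf Step 1}: we show that
\begin{equation}\label{Qlim}
\lim_{T\to\infty}\int_{e^{-L}T}^{2T}|\CQ|\,dt=0\quad\text{for every }L\ge1 .
\end{equation}
If $\alpha=0$, then $\CQ=0$. So assume \eqref{cond}, and let $\lambda_n^2=T_n\to\infty$. Pass to a subsequence as in Lemma \ref{lem:limit} along which $m_{\lambda_n}\to m\ge\kappa^{-1}$.

The functions $\rho_n-m/\nu$ and $(\mu_n-m)^2$ are transported by $u_n$, and their initial values tend to zero weakly-$*$. By Lemma \ref{lem:limit} (2) and the uniqueness in Lemma \ref{lem:DL}, their limits vanish at all times. Thus $\rho_n\to m/\nu$ weakly-$*$ and $\mu_n\to m$ strongly in $L_{2,\lc}(\BR^2\times(0,\infty))$.

Since $u_n$ converges strongly and $\nabla u_n$ weakly, we can pass to the limit in the momentum equation. Hence $u_\infty$ solves the homogeneous Navier-Stokes equations with viscosity $\nu$. Furthermore, $\Pi_n\rightharpoonup(m/\nu)v_\infty$, and \eqref{low} gives
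$$
\|e^\Delta\Pi_n(t)\|\le\|e^{\lambda_n^2\Delta}\Pi(0)\|+C(t^{1/2}+t).
$$
The first term on the right tends to zero. Theorem \ref{thm:liou1} therefore applies, and $v_\infty=0$.

The integral in \eqref{Qlim} at $T=T_n$ equals $\int_I|\CQ_n|\,dt$, where $I=[e^{-L},2]$ and $\CQ_n$ is \eqref{Q} for the rescaled functions. On $I$ we have
$$
|\nabla V_n|+|A_n|+|\Delta V_n|\le C_L(1+|x|)^{-2}.
$$
Together with \eqref{bound} and the local strong convergence of $\mu_n-m$ and $v_n$ to zero, this shows that each of the three terms of $\CQ_n$ tends to zero in $L_1(I)$. As the sequence $T_n$ was arbitrary, \eqref{Qlim} follows.

{\bf Step 2}: conclusion. Fix $L\ge1$. By \eqref{bound}, \eqref{en2} and \eqref{Qlim}, we have $\int_{e^{-L}T}^T\|\nabla v\|^2dt\le C$ for all large $T$, with $C$ independent of $L$. So there is $s\in[e^{-L}T,T]$ with $s\|\nabla v(s)\|^2\le C/L$. We use \eqref{split} and \eqref{low} with $\ell=L^{1/4}s^{1/2}$ to obtain
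$$
\|v(s)\|\le\kappa\|e^{s\Delta}\Pi(0)\|+CL^{-1/4}.
$$
The first term tends to zero as $T\to\infty$. Applying \eqref{en2} from this time $s$, we find $\limsup_{T\to\infty}\CE_\nu(T)\le CL^{-1/2}$. It remains to let $L\to\infty$. \qed

\subsection{Proof of Theorem \ref{main} (3) and Corollary \ref{cor}}
Let $\lambda_n\to\infty$. It suffices to prove \eqref{cond} along a subsequence. Under either hypothesis, the limit in Lemma \ref{lem:limit} is $u_\infty=U$. We may assume that $\rho_n$ and $\mu_n$ have limits $\rho_\infty$ and $\mu_\infty$, transported by $U$.

Suppose first that $\CE_\nu(T)\to0$. Then $u_n-U\to0$ in $L_\infty(I;L_2)\cap L_2(I;H^1)$ for each compact $I\subset(0,\infty)$. Hence $\mu_nD(u_n)\rightharpoonup\mu_\infty D(U)$, and the momentum equation gives \eqref{curl} for $(\rho_\infty,\mu_\infty)$. By Theorem \ref{thm:rigid1}, $\mu_\infty=\nu\rho_\infty=m$. In particular, $\nu\rho_0(\lambda_n\,\cdot)\to m$ weakly-$*$.

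By Theorem \ref{thm:rigid2}, the limit of $(\mu_n-m)^2$ in Lemma \ref{lem:limit} (2) is zero for a.e. $t>0$. By continuity in time it is zero at $t=0$. So $\mu_0(\lambda_n\,\cdot)\to m$ in $L_{2,\lc}$. This implies $m_{\lambda_n}\to m$, and \eqref{cond} follows.

Suppose next that $\|u(T)-U(T)\|\to0$ and that the family $\{\mu_0(\lambda\,\cdot)\}$ is relatively compact. We may assume that $\mu_n(0)\to\mu_\infty(0)$ in $L_{1,\lc}$. By Lemmas \ref{lem:DL} and \ref{lem:limit}, the weak limit of $\mu_n^2$ is $\mu_\infty^2$, so that $\mu_n$ converges strongly. Again $\mu_nD(u_n)\rightharpoonup\mu_\infty D(U)$, and Theorem \ref{thm:rigid1} gives \eqref{cond}. This proves Theorem \ref{main}.

For Corollary \ref{cor} (1), let $\theta(\lambda)=|\Omega_+\cap B_\lambda|/|B_\lambda|$. The mean of $|\mu_0-m_\lambda|$ over $B_\lambda$ is $2\theta(1-\theta)|\mu_+-\mu_-|$. Since $\theta(\lambda)$ is continuous, the first line of \eqref{cond} holds exactly when $\theta(\lambda)$ tends to $0$ or to $1$. The second line then determines $\nu$. In case (2), the first line is trivial and the second is the stated condition. \qed

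\subsection{Proof of Theorem \ref{rate}}
Condition \eqref{cond} holds, so $\|v(t)\|\to0$. The norms $\|\rho-\bar\rho\|$ and $\|\mu-\bar\mu\|$ are constant in time. Take $m=\bar\mu$ in \eqref{Q}. Since $\PP A=\nu\Delta V$, the middle term equals $((\rho-\bar\rho)A,v)$, and \eqref{V1} gives
$$
|\CQ|\le C\left(t^{-1}\|\nabla v\|+t^{-3/2}\|v\|+t^{-1}\|v\|^2\right).
$$
By \eqref{en2} and Gronwall's inequality,
\begin{equation}\label{en3}
\|v(t)\|^2+\int_s^t\|\nabla v\|^2d\tau\le C\left(\|v(s)\|^2+s^{-1}\right)\quad(0<s\le t\le2s).
\end{equation}
It is thus enough to show that $g(t)=(1+t)^\gamma\|v(t)\|$ is bounded.

Suppose not. Choose $T_n\to\infty$ with $g(T_n)\to\infty$ and $g\le2g(T_n)$ on $[0,T_n]$. Rescale with $\lambda_n=T_n^{1/2}$, and set $\vps_n=\|v(T_n)\|$ and $z_n=v_n/\vps_n$. Then
\begin{equation}\label{zn}
\vps_n\to0,\quad\lambda_n^{-2\gamma}=o(\vps_n),\quad\|z_n(1)\|=1,\quad\|z_n(t)\|\le2t^{-\gamma}\quad(0<t\le1).
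\end{equation}
By \eqref{en3}, also $\limsup_n\int_{t/2}^t\|\nabla z_n\|^2ds\le Ct^{-2\gamma}$. Equation \eqref{mom} can be written as
$$
\pd_t\Pi_n-\nu\Delta\Pi_n=-\bar\rho\,\PP\dv(V_n\otimes v_n+v_n\otimes V_n)+\PP R_n,
$$
where
\begin{align*}
R_n&=\dv\left\{(\mu_n-\bar\mu)D(u_n)-(\rho_n-\bar\rho)V_n\otimes v_n-\rho_nv_n\otimes v_n\right\}\\
&\quad-(\rho_n-\bar\rho)(A_n+v_n\cdot\nabla V_n)-\nu\Delta\left((\rho_n-\bar\rho)v_n\right).
\end{align*}
We have $\|\rho_n-\bar\rho\|+\|\mu_n-\bar\mu\|\le C\lambda_n^{-1}$, and $L_1$ and $L_q$ embed into $H^{-2}$. Thus, by \eqref{V1}, \eqref{bound}, \eqref{zn} and $2\gamma<1$,
\begin{align*}
\int_0^1\|R_n\|_{H^{-4}}\,dt&\le C\int_0^1\left\{\lambda_n^{-1}\left(\|\nabla u_n\|+\frac1{\lambda_n^{-2}+t}\right)+\|v_n\|^2\right\}dt\\
&\le C\left(\lambda_n^{-1}\log\lambda_n+\vps_n^2\right)=o(\vps_n).
\end{align*}
Similarly, $\|\Pi_n(0)\|_{H^{-2}}\le C\lambda_n^{-2\gamma}\|v_0\|_q$ and $\|\Pi_n-\bar\rho v_n\|_{H^{-2}}\le C\lambda_n^{-1}$. Duhamel's formula now gives
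\begin{equation}\label{duh}
z_n(t)=-\int_0^te^{\nu(t-s)\Delta}\PP\dv(V_n\otimes z_n+z_n\otimes V_n)\,ds+o(1)
\end{equation}
in $H^{-4}$, uniformly for $t\in[0,1]$.

Since $\|(V_n\otimes z_n)(s)\|\le Cs^{-1/2-\gamma}$, the integral in \eqref{duh} is bounded and equicontinuous in $H^{-3}$. So, along a subsequence, $z_n(t)\rightharpoonup z(t)$ in $L_2$ for each $t\in(0,1]$. By the gradient bound, the convergence is strong in $L_2(\delta,1;L_{2,\lc})$ for each $\delta>0$. As $|V_n|\le C/|x|$, it follows that $V_n\otimes z_n\to U\otimes z$ in $L_1(0,1;L_2)$.

By \eqref{duh}, $z$ solves \eqref{lin} and $z_n\to z$ in $H^{-4}$ uniformly in $t$. Theorem \ref{thm:liou2} gives $z=0$. Interpolating with the gradient bound, we get $z_n\to0$ in $L_2(1/2,1;L_2)$. On the other hand, \eqref{en3} gives
$$
1=\|z_n(1)\|^2\le C\|z_n(s)\|^2+C(\lambda_n\vps_n)^{-2}\quad(1/2\le s\le1).
$$
Integrating in $s$ and letting $n\to\infty$, we reach a contradiction. \qed

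\appendix
\section{}
Here we prove Lemma \ref{lem:energy}. By Ladyzhenskaya's inequality, $u$ and $w$ belong to $L_4(0,T;L_4)$. Subtract from the momentum equation the equation for $\rho$ tested with $W\cdot\vph$. For divergence-free $\vph\in C_0^\infty$, this gives
\begin{equation}\label{weak}
\frac d{dt}(\rho w,\vph)=(\rho w,u\cdot\nabla\vph)-(\mu D(u),\nabla\vph)-(\rho(\pd_tW+u\cdot\nabla W),\vph).
\end{equation}
The right side is bounded by $g(t)\|\vph\|_{H^1}$ with $g\in L_2(0,T)$. So \eqref{weak} extends to $\vph\in J_2\cap H^1$, which is \eqref{mom}. It also follows that $\PP(\rho w)$ has a weakly continuous representative in $J_2$ with the correct initial value.

Redefine $w(t)$ as the preimage of this representative under the isomorphism of Lemma \ref{lem:HW} (1). If $t_j\to t$, then $\rho(t_j)\to\rho(t)$ in $L_{2,\lc}$. Hence every weak limit point $w_*$ of the bounded sequence $w(t_j)$ satisfies $\PP(\rho(t)w_*)=\PP(\rho(t)w(t))$, that is, $w_*=w(t)$. Thus $w$ and $\sqrt\rho\,w$ are weakly continuous, and the resulting representative of $u$ does not depend on $W$.

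Let $t<t'$ with $w(t')\in H^1$, and mark values at $t'$ by a prime. Then
$$
E(t')-E(t)=(\rho'w'-\rho w,w')-\tfrac12(\rho'-\rho,|w'|^2)-\tfrac12\|\sqrt\rho\,(w'-w)\|^2 .
$$
By density, the equation for $\rho$ may be tested with $|w'|^2/2$. We use this and \eqref{weak}, and drop the last term:
\begin{equation}\label{step}
E(t')-E(t)\le\int_t^{t'}\CR(\tau,w(t'))\,d\tau,
\end{equation}
where $\CR(\tau,\vph)$ is the right side of \eqref{weak} minus $(\rho\vph,u\cdot\nabla\vph)$, evaluated at time $\tau$.

Put $t'=t+h$, divide by $h$, and let $h\to0$. The translates of $w$ converge in $L_2(0,T;H^1)\cap L_4(0,T;L_4)$. The time averages of $\rho u$ converge in $L_4(0,T;L_4)$, and those of the coefficients in \eqref{weak} converge in $L_2(0,T;L_2)$. Hence $dE/dt\le\CR(t,w(t))$ in the sense of distributions. This is \eqref{energy} for $s<t$ outside a null set. By weak lower semicontinuity, the restriction on $t$ can be dropped.

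Finally, let $s\ge0$ be arbitrary. Since $w\in L_2(0,T;H^1)$, there are $h_j\downarrow0$ such that $s+h_j$ is outside the null set and $\delta_j=h_j^{1/2}\|w(s+h_j)\|_{H^1}\to0$. For $\vph$ bounded in $L_2$,
$$
|\CR(\tau,\vph)|\le g(\tau)\|\vph\|_{H^1}+C\|u(\tau)\|_4\|\vph\|_{H^1}^{3/2}.
$$
So \eqref{step} and H\"older's inequality give $E(s+h_j)\le E(s)+C(\delta_j+\delta_j^{3/2})$. Letting $j\to\infty$ in \eqref{energy} on $[s+h_j,t]$ completes the proof. \qed

\section{}
We finally verify the existence statement made in Section 1.

\begin{lemm}
Let Assumption $\ref{assu}$ hold, and let $\mu_0=\beta(\rho_0)$ for a positive continuous function $\beta$ on $[0,\infty)$. Then \eqref{NS} has a weak solution.
\end{lemm}

\begin{proof}
Let $W^n=\alpha(\Theta_1-\Theta_n)\in J_2\cap H^2$. By \cite[Theorem 2.1]{Lio}, for a density bounded above and below and an initial velocity in $J_2$, there is a global weak solution of finite energy with $\mu=\beta(\rho)$. Let $(\rho^n,u^n)$ be such a solution with data $(\rho_0,W^n+v_0)$. By Lemma \ref{lem:DL}, it is a weak solution in our sense with circulation zero.

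The fields $W^n$ are bounded in $L_4\cap L_\infty$, and their gradients are bounded in $L_2\cap L_\infty$. By \eqref{energy} and Gronwall's inequality, $w^n=u^n-W^n$ is bounded in $L_\infty(0,T;J_2)\cap L_2(0,T;H^1)$ for each $T$. By \eqref{mom} and Lemma \ref{lem:comp}, a subsequence converges to some $w$ in $L_2(0,T;L_{2,\lc})$ for each $T$. Since $\Theta_n\to0$ uniformly, $u^n\to u=\alpha\Theta_1+w$ in the same sense.

The weak limits of $\rho^n$ and $(\rho^n)^2$ are transported by $u$, with data $\rho_0$ and $\rho_0^2$. By Lemma \ref{lem:DL}, the second is the square of the first, so $\rho^n$ converges strongly on bounded sets. We can therefore pass to the limit in every term of \eqref{NS}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Cal} A.~P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.
\bibitem{Car} A. Carpio, Asymptotic behavior for the vorticity equations in dimensions two and three, Comm. Partial Differential Equations 19 (1994), 827--872.
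\bibitem{Des} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, Arch. Rational Mech. Anal. 137 (1997), 135--158.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{FH} G. Ferriere and M. Hillairet, Unbounded-energy solutions to the fluid+disk system and long-time behavior for large initial data, C. R. Math. 361 (2023), 453--485.
\bibitem{Gal} G.~P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GaGa} I. Gallagher and Th. Gallay, Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity, Math. Ann. 332 (2005), 287--327.
\bibitem{GGL} I. Gallagher, Th. Gallay and P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier-Stokes equation with a Dirac mass as initial vorticity, Math. Nachr. 278 (2005), 1665--1672.
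\bibitem{GM} Th. Gallay and Y. Maekawa, Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity, Anal. PDE 6 (2013), 973--991.
\bibitem{GW} Th. Gallay and C.~E. Wayne, Global stability of vortex solutions of the two-dimensional Navier-Stokes equation, Comm. Math. Phys. 255 (2005), 97--129.
\bibitem{GG23} F. Gancedo and E. Garc\'ia-Ju\'arez, Global regularity of 2D Navier-Stokes free boundary with small viscosity contrast, arXiv:2109.08764.
\bibitem{Ger} P. G\'erard, Microlocal defect measures, Comm. Partial Differential Equations 16 (1991), 1761--1794.
\bibitem{GK} Y. Giga and T. Kambe, Large time behavior of the vorticity of two-dimensional viscous flow and its application to vortex formation, Comm. Math. Phys. 117 (1988), 549--568.
\bibitem{IKL} D. Iftimie, G. Karch and C. Lacave, Self-similar asymptotics of solutions to the Navier-Stokes system in two dimensional exterior domain, arXiv:1107.2054.
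\bibitem{LZ} X. Liao and R. Zimmermann, Global-in-time well-posedness for the two-dimensional incompressible Navier-Stokes equations with freely transported viscosity coefficient, arXiv:2409.06517.
\bibitem{Lio} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{PZ} M. Paicu and P. Zhang, Striated regularity of 2-D inhomogeneous incompressible Navier-Stokes system with variable viscosity, arXiv:1711.04490.
\bibitem{Rod} L.~M. Rodrigues, Asymptotic stability of Oseen vortices for a density-dependent incompressible viscous fluid, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 625--648.
\bibitem{SZ} H. Saito and X. Zhang, Unique solvability of elliptic problems associated with two-phase incompressible flows in unbounded domains, arXiv preprint, December 2019.
\bibitem{Sch} M.~E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Rational Mech. Anal. 88 (1985), 209--222.
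\bibitem{Tar} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.
\end{thebibliography}

\end{document}
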